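\documentclass[11pt]{article}
\usepackage{amsmath,slashed,cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\nnzz}{\chi\chi\to ZZ}
\newcommand{\nnww}{\chi\chi\to W^+W^-}
\newcommand{\lp}{l_\perp^2}
\begin{document}

\begin{center}
{\Large\bf Relic density calculations beyond effective couplings:\\[2mm]
the exact one-loop form factor for the $ZZ$ and $W^+W^-$ final states}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Effective couplings built from fermion and sfermion loops reproduce the
one-loop cross section for neutralino annihilation into $ZZ$ to about
$4$--$5\%$ for a higgsino, and they fail for a wino. They omit the loops of
gauge and Higgs bosons. We calculate all of these loops analytically for a pure
higgsino, a pure wino and the neutral member of any other fermionic
electroweak multiplet, annihilating at rest. The complete amplitude is the Born
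amplitude with its coupling replaced by one gauge independent form factor. This
form factor is exact in the dark matter, $W$, $Z$ and Higgs masses, and it
requires only two-point functions and seven scalar triangles. We also obtain
the complete virtual correction for $W^+W^-$. For a higgsino of
$300$--$500$~GeV the omitted $ZZ$ vertex and box terms are small because a
Sommerfeld term and a Sudakov term, each $10$--$20\%$, nearly cancel. The
cancellation is lost at the TeV scale.
\end{abstract}

\section{Introduction}

The density of dark matter is known to about one per cent~\cite{planck}.
Electroweak loops can change the annihilation rates that determine it by ten
per cent or more~\cite{baro}. Complete one-loop corrections can be generated
automatically, but they are too cumbersome for a scan of parameter space. This
has motivated improved Born approximations, in which part of the correction is
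absorbed into the couplings of a tree-level code~\cite{bdk,cdk,bdm}.

Boudjema, Drieu La Rochelle and Mariano~\cite{bdm} applied this approach to
$\nnzz$, where $\chi$ is the lightest neutralino. They kept the loops of
fermions and sfermions and found agreement with the full one-loop result within
$4$--$5\%$ for a higgsino-like $\chi$. They left out the gauge boson loops,
because these are not gauge independent without the boxes. For a wino-like
$\chi$ the omitted loops exceed the tree amplitude. The authors suggested that
their leading part might have a compact expression, and they named $\nnww$ as
the next channel to be treated.

The bosonic loops have so far been obtained either numerically or with the
gauge boson masses treated as small. Numerical results exist for the
minimal supersymmetric standard model (MSSM)~\cite{baro,bdm}, and for the pure
wino with scalar exchange neglected~\cite{hi}. Analytic one-loop results at
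leading power in $M_W/m$, where $m$ is the dark matter mass, are
in~\cite{orss,bbhv,bhuv}. The most recent calculation gives the inclusive rates
of general multiplets in the $SU(2)$ symmetric limit~\cite{bdgs}. Formulae with
full mass dependence are known for the loop-induced final states $\gamma\gamma$
and $\gamma Z$~\cite{bu,bgp,ub,bst}. We know of none for $ZZ$ or $W^+W^-$.

In this paper we derive such formulae. The main results are Eq.~(\ref{FZZ}) for
$ZZ$ and Eq.~(\ref{FWW}) for $W^+W^-$. For pure states at rest they omit no
one-loop diagram, so they remove both the residual error in the higgsino case
and the failure in the wino case. We use two known tools. One is the reduction
of boxes to triangles for particles at rest, as in~\cite{bu}. The other is the
background-field Feynman gauge~\cite{ags,ddw}.

We consider the Standard Model with one additional vector-like or Majorana
multiplet of isospin $j$, which has only gauge interactions. Its neutral member
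has pole mass $m$ and $T_3=t$. We define
\begin{equation}
J=j(j+1),\qquad n=J-t^2 .
\end{equation}
The higgsino has $t^2=1/4$, $n=1/2$ and the wino has $t=0$, $n=2$. These are
the limits of the MSSM in which the other new particles are heavy. We write
$c=M_W/M_Z$, $s^2=1-c^2$ and $g=e/s$. We set $m=1$ and $y_X=M_X^2/m^2$.

\section{$\nnzz$ at tree-level, loop functions and renormalisation}

\subsection{$\nnzz$ at tree-level}

Two Majorana fermions at rest form a spin singlet. Their amplitude equals the
singlet amplitude for $\psi\bar\psi$, where $\psi$ is the neutral member of a
Dirac multiplet. For $t\neq0$ this follows from $\chi=(\psi+\psi^c)/\sqrt2$ and
conservation of $\psi$ number. For $t=0$ the Dirac multiplet is two copies of
the Majorana one, and the second copy matters only in closed loops.

Each incoming particle has momentum $p$, and the bosons have $k_{1,2}=p\pm q$.
Let $\rho$ be their squared mass, so $\rho=y_Z$ for $ZZ$ and $\rho=y_W$ for
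$W^+W^-$. Then
\begin{equation}
p^2=1,\qquad p\cdot q=0,\qquad b\equiv-q^2=1-\rho,\qquad
k\equiv k_1\cdot k_2=2-\rho .
\end{equation}
In the singlet $\bar v\gamma^\mu u=0$. This removes every diagram in which the
pair first annihilates into one vector, and with them all closed triangles and
boxes. Apart from the boson self-energies, the remaining diagrams conserve
parity. The amplitude is therefore proportional to
$\epsilon(\varepsilon_1,\varepsilon_2,p,q)$, and we may take
$\varepsilon_1,\varepsilon_2$ orthogonal to $p$, to $q$ and to each other.

The matrices $P=\slashed p$, $Q=\slashed q$ and $E_i=\slashed\varepsilon_i$
then anticommute. For $Y=Y_1+Y_PP+Y_QQ+Y_{QP}QP$ the singlet projection is
\begin{equation}
\bar v\,E_2E_1Y\,u=-N\,(Y_Q+Y_{QP}),\qquad N=\bar v\,E_2QE_1\,u .
\label{proj}
\end{equation}
Each ordering of the two emissions gives $N/k$ times its couplings. We write
the full amplitude as $2FN/k$, so that
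\begin{equation}
\sigma v_{\rm rel}=\frac{b^{3/2}\,|F|^2}{2\pi\,{\cal S}\,m^2k^2},\qquad
F_{ZZ}^{\rm tree}=\frac{g^2t^2}{c^2},\qquad F_{WW}^{\rm tree}=\frac{g^2n}{2},
\label{xsec}
\end{equation}
with ${\cal S}=2$ for $ZZ$ and ${\cal S}=1$ for $W^+W^-$. No other Lorentz
structure is available, so all loops only change the number $F$.

\subsection{Beyond the tree-level: reduction of the loops at threshold}
\label{sec:loops}

The background-field method gives the same $S$-matrix as the conventional
one~\cite{ags,ddw}. In its Feynman gauge a virtual vector of squared mass $y$
has propagator $g_{\alpha\beta}/(l^2-y)$. When such a vector, with momentum $l$
and index $\beta$, emits boson $i$, the vertex is
\begin{equation}
{\cal V}^i_{\alpha\beta}=2\,l\cdot\varepsilon_i\,g_{\alpha\beta}
-2\,(k_{i\alpha}\varepsilon_{i\beta}-k_{i\beta}\varepsilon_{i\alpha}).
\label{vertex}
\end{equation}
Emission from the fermion gives $E_i$, and the fermion propagator is
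$(\slashed l+1)/(l^2-1)$. Couplings and a factor $1/16\pi^2$ are removed, and
$\int$ stands for $\int d^dl/i\pi^2$.

The line between two emissions from a vector can also be a scalar. The product
${\cal V}^2{\cal V}^1$ is then replaced by
$-\mu^2\varepsilon_{2\alpha}\varepsilon_{1\beta}$, where~\cite{ddw}
\begin{equation}
\begin{array}{c|cccc}
\text{external, vector, scalar}&Z,Z,h&Z,W,G^\pm&W,W,\ h\text{ or }G^0&W,Z,G^\pm\\
\hline
\mu&gM_Z/c&gM_Z&gM_W&gM_Z(c^2-s^2)
\end{array}
\label{mu}
\end{equation}

With our polarisations, a tree vertex that joins both external bosons to a
third line vanishes. The quartic vertex leaves a triangle that does not depend
on $q$, and this vanishes by Eq.~(\ref{proj}). What remains are the
self-energies, two kinds of vertex and four kinds of box. We evaluate them with
two independent virtual masses $y,y'$, so that they serve for both final
states. Every function $S$, $V$, $X$ below is a ratio to $N/k$.

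\paragraph{Integrals.}
Write $l=\xi p+\omega q+l_\perp$, so that $l^2=\xi^2-b\omega^2+\lp$. Under the
integral $l_\perp^\mu l_\perp^\nu\to\lp\, g_\perp^{\mu\nu}/(d-2)$. The
denominators are
\begin{align}
v&=l^2-y,& f_\pm&=(l\pm p)^2-1,& f_q&=(l-q)^2-1,\nonumber\\
f&=l^2-1,& v_\pm&=(l\pm p)^2-y,& v_q&=(l+q)^2-y' .
\end{align}
Put $T_1=vf_+f_q$, $T_2=fv_-v_q$, $T_3=v_+v_-v_q$ and $C_i=\int1/T_i$. In terms
of the standard scalar functions~\cite{scalar}, with squared masses as
arguments,
\begin{gather}
C_1(y)=C_0(1,\rho,-b;y,1,1),\qquad C_2(y,y')=C_0(1,\rho,-b;1,y,y'),\nonumber\\
C_3(y,y')=C_0(\rho,\rho,4;y,y',y).
\end{gather}
We denote $B_0(r^2;1,y)$ at $r^2=1,-b,0$ by $B_p,B_q,B_o$, and its derivative
at $r^2=1$ by $B'$. We also set $B_\rho(y,y')=B_0(\rho;y,y')$ and
$B_4=B_0(4;y,y)$. The suppressed mass argument is always $y$.

Let $\xi_i$, $\omega_i$, $G_i$ be the integrals of $\xi$, $\omega$, $2\lp$ over
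$T_i$. The identities
\[
2\xi=f_+-v-y=f-v_-+2-y,\qquad 2b\omega=f_q-v+k-y=f-v_q+\rho-y'
\]
give
\begin{align}
2\xi_1&=B_q-B_\rho(1,1)-yC_1,&
2\xi_2&=B_\rho(y,y')-B_q(y')+(2-y)C_2,\nonumber\\
2b\omega_1&=B_p-B_\rho(1,1)+(k-y)C_1,&
2b\omega_2&=B_\rho(y,y')-B_p+(\rho-y')C_2,
\end{align}
and, applied once more,
\begin{align}
G_1&=B_\rho(1,1)+2yC_1+y\xi_1+(k-y)\omega_1,\nonumber\\
G_2&=B_\rho(y,y')+2C_2-(2-y)\xi_2+(\rho-y')\omega_2 .
\end{align}
It is convenient to define $U_1=2(\omega_1-\xi_1-C_1)$ and
$U_2=2(\xi_2-\omega_2-C_2)$.

The four denominators of each box are linearly related. With
$v'=(l+p-q)^2-y'$,
\begin{equation}
f_++f_--2v=2y,\qquad f_++f_q-v-v'=y+y'-2,\qquad v_++v_--2f=4-2y .
\label{linear}
\end{equation}
The three scalar boxes are therefore
\begin{gather}
D_1=\int\frac1{T_1f_-}=\frac{C_1(y)-C_1(0)}{y},\qquad
D_3=\int\frac1{T_2v_+}=\frac{C_2-C_3}{2-y},\nonumber\\
D_2=\int\frac1{T_1v'}=\frac{C_1(y)+C_1(y')-C_2(y,y')-C_2(y',y)}{2-y-y'} .
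\label{boxes}
\end{gather}
In $D_1$ we used $1/(f_+f_-)\to1/(l^2f_+)$, which holds because the rest of the
integrand is even in $\xi$. The poles at $y=2$ and $y+y'=2$ are spurious.

\paragraph{Self-energies.}
One vector exchange gives $\Sigma(r)=\slashed r\,\Sigma_V+\Sigma_S$, where
\[
\Sigma_V=1-B-(1-y)(B-B_o)/r^2,\qquad \Sigma_S=4B-2,\qquad B=B_0(r^2;1,y).
\]
Let $\tilde\Sigma=\Sigma_V+\Sigma_S$. The two external legs together give
$S_e=\Sigma_V(1)+2\tilde\Sigma'(1)$. The internal line, with its mass
renormalised on shell, gives
$S_i=\Sigma_V(-b)-2[\tilde\Sigma(-b)-\tilde\Sigma(1)]/k$. Explicitly,
\begin{align}
S_e(y)&=1-B_p+(1-y)(B_p-B_o)+2(2+y)B',\nonumber\\
S_i(y)&=1-B_q+(1-y)(B_o-B_q)/b+2(2+y)(B_p-B_q)/k .
\end{align}

\paragraph{Vertices.}
By Eq.~(\ref{proj}), replacing $E_1$ by $E_1Y$ multiplies the tree amplitude by
$Y_1+Y_P+Y_Q+Y_{QP}$. When the fermion emits the boson, the string inside the
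loop averages to
\begin{gather}
(\slashed l-Q+1)E_1(\slashed l+P+1)\to E_1\,[\,Y_0+P+Q+(1+\xi-\omega)QP\,],
\nonumber\\
Y_0=\frac{\rho-f_+-f_q}{2}+\frac{2\lp}{d-2}.
\label{string}
\end{gather}
The contraction $\gamma^\alpha\cdots\gamma_\alpha$ multiplies an antisymmetric
product of $r$ matrices by $(-1)^r(d-2r)$. Integration over $T_1$ gives
\begin{equation}
V_f(y)=B_p+B_q-2-\rho\, C_1-G_1-U_1 .
\end{equation}
When the vector, of momentum $p-l$, emits the boson, we have
\[
\gamma^\alpha(\slashed l+1)\gamma^\beta{\cal V}^1_{\alpha\beta}\to
E_1\,[\,2\lp+4(P+Q)+4(\omega-\xi)QP\,].
\]
Integration over $T_2$ gives
\begin{equation}
V_v(y,y')=G_2+4C_2-2U_2 ,
\end{equation}
where $y$ belongs to the vector attached to the on-shell fermion. The
corrections at the antifermion end are equal to these by charge conjugation.

\paragraph{Boxes.}
These are ultraviolet finite, so their Dirac algebra may be done in four
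dimensions.

(i) \emph{Both bosons leave the fermion.} The string
$(\slashed l-P+1)E_2(\slashed l-Q+1)E_1(\slashed l+P+1)$ averages to $E_2E_1Y$
with $Y_{QP}=2$ and $Y_Q=2+l^2-2\xi^2-\omega l^2$. After the contraction the
numerator over $T_1f_-$ is
\[
-N(2Y_Q-4Y_{QP})=2N\,(2-l^2+2\xi^2+\omega l^2).
\]
Symmetry in $\xi$ also allows $2\xi^2/(f_+f_-)\to-\xi/f_+$. The integrand
becomes $2N(2/l^2-1+\omega-\xi)/T_1$, and so
\begin{equation}
X_{ff}(y)=k\,(4D_1+U_1).
\end{equation}

(ii) \emph{One boson leaves the fermion and one the vector.} The first term of
Eq.~(\ref{vertex}) picks out the part of the fermion string that is linear in
$l_\perp$, and gives $2N\lp$. The second acts on Eq.~(\ref{string}) and gives
$-4N(2-Y_0)$. The numerator over $T_1v'$ is thus
$-2N(4-\rho+f_++f_q-3\lp)$. The shifts that bring the four triangles to
standard form do not change $l_\perp$, so Eq.~(\ref{linear}) gives
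\begin{align}
X_{fv}(y,y')=-2k\Big[&(4-\rho)D_2+C_2(y,y')+C_2(y',y)\nonumber\\
&-\frac32\,\frac{G_1(y)+G_1(y')-G_2(y,y')-G_2(y',y)}{2-y-y'}\Big].
\end{align}

(iii) \emph{Both bosons leave the vector, with a scalar between them.} The
numerator over $T_2v_+$ is $-\mu^2N\omega$. Using $2b\omega=f-v_q+\rho-y'$ and
removing $\mu^2$,
\begin{equation}
X_s(y,y')=-\frac{k}{2b}\Big[C_3+(\rho-y')D_3-\frac{B_p-B_4}{2-y}\Big].
\end{equation}

(iv) \emph{Both bosons leave the vector, with a vector between them.} In
${\cal V}^2{\cal V}^1$ the product of the two antisymmetric terms gives
$-4Nk\omega$, and the cross terms give $-8N\lp$. With $E=(v_++v_-)/2$,
\[
k\omega+2\lp=\omega\,(E+y-y'-v_q)+2(E-1+y)-2\xi^2 .
\]
The term $\omega v_q$ integrates to zero. For the others we use
$1/(v_+v_-)\to1/(Ev_-)$ and $2\xi^2/(v_+v_-)\to\xi/v_-$. This gives
\begin{equation}
X_{vv}(y,y')=k\,[\,2U_2-4C_2+8(1-y)D_3\,]-4(y'-y)X_s(y,y').
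\label{Xvv}
\end{equation}

\subsection{Renormalisation}

The poles of $S_e,S_i,V_f,V_v$ are $-1,-1,+1,+1$ in units of $2/(4-d)$. They
cancel among themselves in the sums below. The coupling counterterm and the
residues of the external bosons then form a separately finite coupling
$\bar g^2$. There is no contribution from $Z$--$\gamma$ mixing on the external
legs, because $\chi$ is neutral.

Let $\Pi_{VV}$ be the self-energies in the conventional 't~Hooft--Feynman
gauge, with inverse propagator $p^2-M^2+\Pi$. Let $\delta e$ be the on-shell
charge counterterm~\cite{denner}. With real parts understood, set
\begin{gather}
\Delta g_Z=\frac{\delta e}{e}+\frac{c^2-s^2}{2s^2}\,\delta_c
-\frac12\Pi'_{ZZ}(M_Z^2),\qquad
\Delta g_W=\frac{\delta e}{e}+\frac{c^2}{2s^2}\,\delta_c
-\frac12\Pi'_{WW}(M_W^2),\nonumber\\
\delta_c=\Pi_{WW}(M_W^2)/M_W^2-\Pi_{ZZ}(M_Z^2)/M_Z^2 .
\end{gather}
The quantity $\Delta g_Z$ is the one used in~\cite{bdm}, but now with all
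loops included. The background-field self-energies follow from $\Pi$ by adding
the known terms~\cite{pinch}
\begin{align*}
ZZ:&\quad-\frac{g^2c^2}{4\pi^2}\,(p^2-M_Z^2)\,B_0(p^2;M_W^2,M_W^2),\\
WW:&\quad-\frac{g^2}{4\pi^2}\,(p^2-M_W^2)
\big[c^2B_0(p^2;M_W^2,M_Z^2)+s^2B_0(p^2;M_W^2,0)\big].
\end{align*}
These vanish on shell and change only the residues. Hence
\begin{align}
\bar g_Z^2&=\frac{g^2}{c^2}\Big[1+2\Delta g_Z
+\frac{g^2c^2}{4\pi^2}B_0(M_Z^2;M_W^2,M_W^2)\Big],\nonumber\\
\bar g_W^2&=g^2\Big[1+2\Delta g_W+\frac{g^2}{4\pi^2}
\big(c^2B_0(M_W^2;M_W^2,M_Z^2)+s^2B_0(M_W^2;M_W^2,0)\big)\Big].
\label{gbar}
\end{align}
The closed loops of Standard Model fermions, and of the multiplet itself, enter
only here.

\subsection{The complete form factor for $\nnzz$}

Let $t_1,t_2$ be the matrices that couple the external bosons to the multiplet,
and $g_V$ those of the virtual vectors. Emission of boson $i$ from the vector
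line replaces $g_V$ at the absorbing end by $[t_i,g_V]$. The weights, summed
over $V$, are
\begin{equation}
\begin{gathered}
S_e:\ t_2t_1g_V^2,\qquad S_i:\ t_2g_V^2t_1,\qquad
V_f:\ t_2g_Vt_1g_V,\qquad V_v:\ t_2[t_1,g_V]g_V,\\
X_{ff}:\ g_Vt_2t_1g_V,\qquad X_{fv}:\ [t_2,g_V]t_1g_V,\qquad
X_{vv}:\ [t_2,[t_1,g_V]]g_V .
\end{gathered}
\label{weights}
\end{equation}
Each vertex counts twice, and $F$ is the average over $1\leftrightarrow2$. The
mass $y'$ is found by expanding the commutators in mass eigenstates.

For $ZZ$, let $e_0=gt/c$ be the $Z$ charge of $\psi$ and $e_V$ that of the
virtual vector. The fermion inside the loop has charge $e_0-e_V$. The weights
then give $e_0^2\Phi_0+e_0e_V\Phi_1+e_V^2\Phi_2$, where, at $y'=y$,
\begin{gather}
\Phi_0=S_e+S_i+2V_f+X_{ff},\qquad
\Phi_1=2(V_v-V_f)-2X_{ff}+X_{fv},\nonumber\\
\Phi_2=X_{ff}-X_{fv}+X_{vv}.
\end{gather}
A virtual $Z$ has squared coupling $e_0^2$ and $e_V=0$. A virtual $W^\pm$ has
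squared coupling $g^2(n\pm t)/2$ and $e_V=\pm gc$. The photon does not couple.
Adding the scalar boxes from Eq.~(\ref{mu}), we obtain
\begin{equation}
\boxed{\begin{aligned}
F_{ZZ}=t^2\bar g_Z^2+\frac{g^4}{16\pi^2}\Big\{&
\frac{t^4}{c^4}\Phi_0(y_Z)+\frac{nt^2}{c^2}\Phi_0(y_W)+t^2\Phi_1(y_W)
+nc^2\Phi_2(y_W)\\
&+n\,y_ZX_s(y_W,y_W)+\frac{t^2}{c^4}\,y_ZX_s(y_Z,y_h)\Big\}
\end{aligned}}
\label{FZZ}
\end{equation}
with $\rho=y_Z$. This holds for every $m>M_Z$.

At $y'=y$ the tensor integrals simplify to
\begin{align}
bU_1&=B_p-bB_q-\rho B_\rho(1,1)+\rho(1-y)C_1,\nonumber\\
bU_2&=B_p-bB_q-\rho B_\rho(y,y)-\rho(1-y)C_2,\nonumber\\
2G_1&=B_p+B_q+(4-\rho)C_1+(1-y)U_1,\nonumber\\
2G_2&=B_p+B_q+(4y-\rho)C_2-(1-y)U_2 .
\end{align}
It follows that $X_{fv}=k[2C_2-\frac12(4-\rho)D_2+\frac32(U_1+U_2)]$, and
\begin{align}
\Phi_0={}&-2+(1-y)\Big[B_p-B_q+\frac\rho b(B_o-B_q)\Big]
+2(2+y)\Big[\frac{B_p-B_q}{k}+B'\Big]\nonumber\\
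&-(4+\rho)C_1-(1+\rho-y)U_1+4kD_1,\nonumber\\[1mm]
\Phi_1={}&4+(4+\rho)C_1+(12+4y-3\rho)C_2
+\Big(2-y+\frac\rho2\Big)U_1-\Big(2-y+\frac{3\rho}2\Big)U_2\nonumber\\
&-k\Big[8D_1+\frac{4-\rho}2D_2\Big],\nonumber\\[1mm]
\Phi_2={}&k\Big[4D_1+\frac{4-\rho}2D_2+8(1-y)D_3-6C_2-\frac{U_1-U_2}2\Big].
\label{Phi}
\end{align}
Each $\Phi_i$ is finite. The only triangles needed in Eq.~(\ref{FZZ}) are $C_1$
at $0$, $y_W$ and $y_Z$, and $C_2,C_3$ at $(y_W,y_W)$ and $(y_Z,y_h)$.

\section{Analysis at one-loop}

\subsection{Expansion for a heavy multiplet}

The origin of the corrections is easiest to see for $y\ll1$ at fixed
$r=\rho/y<4$. Define $L=\ln(4/y)$ and $\theta=\arcsin(\sqrt r/2)$. In Feynman
parameters, $C_i=-\int dx\,dx'/\Delta_i$ over $x+x'\le1$, with
\[
\Delta_0=x^2+(1-x)y,\qquad \Delta_1=\Delta_0+(k-y)x'-bx'^2,\qquad
\Delta_2=\Delta_0+(2x-\rho)x'+\rho x'^2 .
\]

The terms of $C_1$ that are odd in $\sqrt y$ come from the endpoint $x'=0$,
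which leaves $\int dx\,\ln\Delta_0\,[(k-y)^2+4b\Delta_0]^{-1/2}$ with
$x\sim\sqrt y$. To the accuracy needed, the even terms follow from
\[
C_1\big|_{\rho=0}=-\frac12\int_0^1\frac{dx}{1-x}\,
\ln\frac{x(2-x)+(1-x)y}{\Delta_0}.
\]
For $C_2$ we split the range at $x'=\eta$, with $\sqrt y\ll\eta\ll1$. At leading
power
\[
-C_2=\frac{\pi^2}8+\frac12\ln^2\frac{2\eta}{\sqrt y}
+\int_\eta^1\frac{dx'}{2x'}\,
\ln\frac{4x'^2(1-x')}{(1+x')\,[\,y-\rho x'(1-x')\,]},
\]
and $\int_0^1 dx\,x^{-1}\ln[1-rx(1-x)]=-2\theta^2$. The linear term comes from
the first-order expansion in $\rho x'+xy$ in the region $x,x'\sim\sqrt y$. The
function $C_3$ is the usual Sudakov triangle, and the same logarithmic integral
adds $\theta^2/2$ for each external boson. Up to $O(yL^2)$,
\begin{align}
C_1&=-\frac{\pi^2}8+\frac\pi2\sqrt y,&
kD_1&=\frac\pi{\sqrt y}-1-\frac L2+\frac\pi{24}\sqrt y,\nonumber\\
C_2&=-\frac{L^2}8-\theta^2+\frac\pi4(r-1)\sqrt y,&
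C_3&=\frac{(L-i\pi)^2}8+\theta^2,\nonumber\\
U_{1,2}&=B_p-B_q=2\ln2-\pi\sqrt y,&
B'&=\frac L2-1-\ln2+\frac{3\pi}4\sqrt y .
\end{align}
To the same accuracy the scalar boxes drop out of Eq.~(\ref{FZZ}), and
Eq.~(\ref{Phi}) becomes
\begin{align}
\Phi_0&=\frac{4\pi}{\sqrt y}-10+\frac{\pi^2}2-\frac{5\pi}6\sqrt y,\nonumber\\
\Phi_1&=-\frac{8\pi}{\sqrt y}-2L^2+4L+12-16\theta^2
+\Big(4r-\frac{13}3\Big)\pi\sqrt y,\nonumber\\
\Phi_2&=\frac{4\pi}{\sqrt y}-2(1-i\pi)L-4+\frac{\pi^2}2
+\Big(\frac{25}6-2r\Big)\pi\sqrt y .
\label{asym}
\end{align}
The $1/\sqrt y$ terms are the first order of the Sommerfeld
effect~\cite{hisano,dreesgu}.

\subsection{Higgsino-like case}

Write $F_{ZZ}=\frac14\bar g_Z^2\,(1+g^2\Psi/16\pi^2)$ and take
$L=\ln(4m^2/M_W^2)$. Eqs.~(\ref{FZZ}) and~(\ref{asym}) give
\begin{align}
{\rm Re}\,\Psi={}&\pi\Big[\frac1c+2(1-2c^2)^2\Big]\frac m{M_W}
-2c^2L^2+4c^2s^2L+\Psi_0\nonumber\\
&+\pi\Big[\frac{43}{12}-\frac{25}3c^2s^2-\frac5{24c^3}\Big]\frac{M_W}m
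+O(y_WL^2),\label{hino}\\
\Psi_0={}&\frac{1+2c^2}{4c^2}\Big(\frac{\pi^2}2-10\Big)
+c^2\Big(12-16\arcsin^2\frac1{2c}\Big)+c^4(\pi^2-8).\nonumber
\end{align}
For $M_W=80.4$~GeV and $M_Z=91.2$~GeV this is
\[
{\rm Re}\,\Psi\simeq5.495\,\frac m{M_W}-1.554\,L^2+0.693\,L+1.77
+5.8\,\frac{M_W}m .
\]
The relative change of the cross section is $(\alpha_2/2\pi)\,{\rm Re}\,\Psi$.
With $\alpha_2=g^2/4\pi=0.0338$, direct substitution in this truncated
expansion gives
\begin{center}
\begin{tabular}{c|ccc}
$m$&term $\propto m/M_W$&other terms&sum\\ \hline
$300$~GeV&$+11.0\%$&$-10.2\%$&$+0.8\%$\\
$500$~GeV&$+18.4\%$&$-17.9\%$&$+0.5\%$\\
$1.1$~TeV&$+40.4\%$&$-33.0\%$&$+7.5\%$
\end{tabular}
\end{center}

For a pure higgsino the effective coupling of~\cite{bdm} keeps only the matter
loops in $\bar g_Z^2$. It omits the bosonic part of $\bar g_Z^2$, which does not
depend on $m$, and the whole of $\Psi$. The table shows that $\Psi$ is small at
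a few hundred GeV because two large terms of different origin cancel. The
Sommerfeld term grows linearly with $m$ and the rest only as $L^2$. The accuracy
found in~\cite{bdm} therefore cannot be extrapolated to the thermal mass near
$1.1$~TeV.

\subsection{Wino-like case}

There is no tree amplitude, and Eq.~(\ref{FZZ}) gives the leading cross
section:
\begin{equation}
\sigma v_{\rm rel}(\nnzz)=\frac{\alpha_2^4}{\pi m^2}\,\frac{b^{3/2}}{k^2}\,
\big|c^2\Phi_2(y_W)+y_ZX_s(y_W,y_W)\big|^2 .
\end{equation}
This is the compact expression that was asked for in~\cite{bdm}, and it
includes all subleading terms.

In that paper the effect is described as $\nnww$ followed by $W^+W^-\to ZZ$.
The on-shell part of this rescattering is the imaginary part of the amplitude.
It is given exactly by
\[
{\rm Im}\,B_4=\pi\beta,\qquad
{\rm Im}\,C_3=-\frac{\pi}{4\sqrt b}\ln\frac{k+2\beta\sqrt b}{k-2\beta\sqrt b},
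\qquad\beta=\sqrt{1-y_W},
\]
and in $\Phi_2$ it grows only as $2\pi L$. The real part grows as $4\pi m/M_W$.
That term comes from $D_1$, that is from the intermediate chargino pair, as it
does for photons~\cite{bu,hisano}. At large mass the chargino ladder is
therefore the leading effect.

\section{The $W^+W^-$ final state}

The functions of Section~\ref{sec:loops} apply with $\rho=y_W$, and only the
weights change. Now $t_{1,2}=gT^\mp/\sqrt2$. Label the two orderings by the
electric charge $\sigma=\pm1$ of the exchanged fermion. Its tree weight is
$g^2(n-\sigma t)/2$ and its pole mass is $m(1+\delta_\sigma)$. In units of $g$,
its $Z$ charge is $a_\sigma=a_0+\sigma c$, where $a_0=t/c$.

We evaluate Eq.~(\ref{weights}) with $[T^+,T^-]=2T_3$ and
$gT_3=c\,g_Z+s\,g_\gamma$. For the self-energies and vertices we also need
\[
\sum_{a=1,2}T^aT^a=J-T_3^2,\qquad
\sum_{a=1,2}T^aT^\sigma T^a=(J-1)T^\sigma-T_3T^\sigma T_3 .
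\]
Their sum, relative to the tree weight, is $g^2R_\sigma/16\pi^2$ with
\begin{align}
R_\sigma={}&a_0^2S_e(y_Z)+nS_e(y_W)+a_\sigma^2S_i(y_Z)+s^2S_i(0)
+(n-2\sigma t-1)S_i(y_W)\nonumber\\
&+2a_0a_\sigma V_f(y_Z)+2(n-\sigma t-1)V_f(y_W)\nonumber\\
&-2\sigma c\,a_0V_v(y_Z,y_W)+2\sigma c\,a_\sigma V_v(y_W,y_Z)+2s^2V_v(y_W,0).
\end{align}

For the boxes we add the two orderings. In units of $g^4$, the weight of
$X_{ff}$ is $na_0^2$ for a virtual $Z$, and
$\frac12\sum_\sigma(n-\sigma t)(n-2\sigma t-1)$ for a virtual $W$. Each of the
two mixed boxes has weight $\frac12ca_0[(n-t)-(n+t)]=-t^2$. The double
commutator gives $2t^2$ for a virtual $Z$. For a virtual $W$ it gives $n$, which
is shared between an intermediate $Z$ and photon in the ratio $c^2:s^2$.
Including the scalars of Eq.~(\ref{mu}), the sum is
\begin{align}
{\cal B}={}&\frac{nt^2}{c^2}X_{ff}(y_Z)+(n^2-n+2t^2)X_{ff}(y_W)
-2t^2X_{fv}(y_W,y_Z)\nonumber\\
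&+2t^2\Big[X_{vv}(y_Z,y_W)+\frac{(c^2-s^2)^2}{c^2}\,y_ZX_s(y_Z,y_W)\Big]
\nonumber\\
&+n\big[c^2X_{vv}(y_W,y_Z)+s^2X_{vv}(y_W,y_\gamma)
+y_WX_s(y_W,y_Z)+y_WX_s(y_W,y_h)\big],
\end{align}
where $y_\gamma$ is a photon mass that regulates the infrared divergence. The
complete virtual amplitude for $m>M_W$ is
\begin{equation}
\boxed{F_{WW}=\frac14\sum_{\sigma=\pm}(n-\sigma t)
\Big[\bar g_W^2-\frac{2g^2\delta_\sigma}{k}+\frac{g^4R_\sigma}{16\pi^2}\Big]
+\frac{g^4}{32\pi^2}\,{\cal B}}
\label{FWW}
\end{equation}

The ultraviolet pole of $R_\sigma$ is
$-(a_\sigma-a_0)^2-s^2-1+2c^2+2s^2=0$. Infrared divergences occur only in
$\bar g_W^2$ and in $C_3(y_W,y_\gamma)$. By Eq.~(\ref{Xvv}) the coefficient of
this triangle in $X_{vv}$ is $-4k=-4k_1\cdot k_2$. This is the standard eikonal
term for two opposite charges, so the divergences cancel against soft photon
emission~\cite{denner}. The tree-level process $\chi\chi\to W^+W^-\gamma$ must
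be added to obtain the physical rate. Its spectrum is discussed in~\cite{bbeg}.

\section{Gauge independence and known limits}

The results are complete on-shell amplitudes and are thus gauge independent.
The following analytic checks test different parts of the calculation.

\paragraph{Positronium.}
For $\rho=0$ and $y\to0$ the function $\Phi_0$ describes QED. After the Coulomb
term is removed, Eq.~(\ref{asym}) changes the rate by
\[
\frac{\alpha}{2\pi}\Big(\frac{\pi^2}2-10\Big)
=-\frac\alpha\pi\Big(5-\frac{\pi^2}4\Big).
\]
This is the result of Harris and Brown for parapositronium~\cite{hb}.

\paragraph{Two photons.}
For $\rho=0$ we have $U_1=U_2$, and
\begin{align*}
-\tfrac12\Phi_2={}&\frac{2(1-y)}{2-y}\,4C_3+\frac{4C_1(0)}y
-2\Big(\frac2y+\frac1{1-y}\Big)C_1
+2\Big(\frac{2-y}{1-y}+\frac{2y}{2-y}\Big)C_2 .
\end{align*}
The functions of Bergstr\"om and Ullio~\cite{bu} are
$I_1(1,y)=4\,{\rm Re}\,C_3$, $I_1(1,1)=4C_1(0)$, $I_2=-2C_1$ and $I_3=-2C_2$.
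The expression above then agrees, for every $y$, with their Eqs.~(11)
and~(12) for a degenerate chargino with vector couplings.\footnote{The
expansion printed in Eq.~(3.1) of~\cite{bhuv} has the same terms even in $M_W$
as $\Phi_2/2$ in Eq.~(\ref{asym}), but different odd terms. Ours are those
implied by the exact formula of~\cite{bu}.}

\paragraph{Large mass.}
For two $W^3$ bosons in pure $SU(2)$, the loop term has the form
$J\Phi_2+t^2(J\Phi_0+\Phi_1-\Phi_2)$. Without the Sommerfeld and power terms,
Eq.~(\ref{asym}) gives
\begin{align*}
J\Phi_2&\to J\Big[-(2-2i\pi)L-4+\frac{\pi^2}2\Big],\\
J\Phi_0+\Phi_1-\Phi_2&\to\Big[16-\frac{\pi^2}6-J\Big(10-\frac{\pi^2}2\Big)
+6L-2i\pi L-2L^2\Big]-\frac{\pi^2}3-16\theta^2 .
\end{align*}
The two square brackets reproduce the hard coefficients in Eqs.~(11) and~(12)
of~\cite{bbhv} at the scale $M_W$. The term $-\pi^2/3$ is the soft function in
their Eqs.~(23) and~(26). The $Z$ pole of their Wilson-line jet function,
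Eq.~(32), equals $-16\theta^2+4(2-2\theta\cot\theta)$. This is our last term
together with the $B_0$ term of Eq.~(\ref{gbar}). All logarithms and constants
therefore agree.

\paragraph{Unphysical polarisations.}
Contract Eq.~(\ref{vertex}) with the polarisation $e$ of an on-shell vector of
squared mass $y$, and with the momentum of the next line on its pole $y'$. The
result is $(\rho+y'-y)\,\varepsilon\cdot e$. The unitary-gauge residue is
recovered only if the Goldstone coupling is
$\mu=g_3(\rho+y'-y)/\sqrt{y'}$, where $g_3$ is the triple gauge coupling. The
three Goldstone entries of Eq.~(\ref{mu}) satisfy this relation.

\paragraph{Isospin.}
For $s\to0$, custodial symmetry requires $F_{ZZ}=t^2{\cal A}+J{\cal C}$ and
$F_{WW}=\frac n2{\cal A}+J{\cal C}$. Eqs.~(\ref{FZZ}) and~(\ref{FWW}) both have
this form for all masses, with
\begin{align*}
{\cal A}&=\bar g^2+\frac{g^4}{16\pi^2}
\big[J\Phi_0+\Phi_1-\Phi_2+yX_s(y,y_h)-yX_s(y,y)\big],\\
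{\cal C}&=\frac{g^4}{16\pi^2}\big[\Phi_2+yX_s(y,y)\big].
\end{align*}

\section{Summary}

The gauge boson loops that effective couplings leave out can be included
exactly, and in a short formula, when the dark matter is a pure electroweak
multiplet annihilating at rest. Substituting Eq.~(\ref{FZZ}) in the Born formula
(\ref{xsec}) gives the complete one-loop cross section for $\nnzz$, for any
multiplet and any mass. In these limits it replaces an approximation that is
accurate to $4$--$5\%$ for the higgsino and inapplicable to the wino.
Eq.~(\ref{FWW}) gives the virtual correction to $\nnww$, the other tree-level
$s$-wave channel of the higgsino and the only one of the wino.

The calculation does not cover a bino or a strongly mixed neutralino, for which
the methods of~\cite{baro,bdm} are still needed. It also does not cover
co-annihilation or the velocity dependence of the loops. Velocity and mass
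splittings matter first in the Sommerfeld term, through $mv/M_W$ and
$m\sqrt{\delta_\sigma}/M_W$, and that term can be replaced by its known
generalisation~\cite{dreesgu}. At the TeV scale the Sommerfeld and Sudakov terms
must be resummed. The exact amplitudes given here supply the one-loop power
corrections that a leading-power resummation omits. All our checks are analytic,
and we have made no numerical comparison with automated one-loop codes.

\end{document}
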